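\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand*{\C}{\mathbb C}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\Q}{\mathbb Q}
\newcommand*{\R}{\mathbb R}
\newcommand*{\KK}{\mathrm{KK}}
\newcommand*{\RKK}{\mathrm{RKK}}
\newcommand*{\K}{\mathrm{K}}
\newcommand*{\Ktop}{\mathrm{K}^{\mathrm{top}}}
\newcommand*{\KX}{\mathrm{KX}}
\newcommand*{\bvr}{\mathfrak{c}^{\mathfrak{red}}}
\newcommand*{\ADir}{\mathsf{P}}
\newcommand*{\Dirac}{\mathsf{D}}
\newcommand*{\CI}{\mathcal{CI}}
\newcommand*{\EG}{{\mathcal{E}G}}
\newcommand*{\Hils}{\mathcal{H}}
\newcommand*{\Comp}{\mathbb{K}}
\newcommand*{\Cred}{C^*_{\mathrm{r}}}
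\newcommand*{\jr}{j_{\mathrm{r}}}
\newcommand*{\omax}{\mathbin{\otimes_{\max}}}
\newcommand*{\cross}{\mathbin{\rtimes}}
\newcommand*{\rcross}{\mathbin{\rtimes_{\mathrm{r}}}}
\newcommand*{\defeq}{\mathrel{:=}}
\newcommand*{\abs}[1]{\lvert#1\rvert}
\newcommand*{\norm}[1]{\lVert#1\rVert}
\newcommand*{\gen}[1]{\langle#1\rangle}
\DeclareMathOperator{\hocolim}{hocolim}

\begin{document}

\title[Descent and the complement of the $\gamma$-element]
  {The Higson corona, Kasparov descent,\\
   and the complement of the $\gamma$-element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $G$ be a torsion free discrete group that acts amenably on its
  Higson corona, such as a torsion free hyperbolic group.  We show that
  $C^*G$ is a $\KK$-retract of $\Cred G\omax\Cred G$.  It follows that
  full descent factorises through reduced descent and that
  $\KK^G(\C,\C)\to\KK(\Cred G,\Cred G)$ is split injective.  We find
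  hyperbolic groups for which both rings are uncountable and
  $\KK^G(\C,-)$ does not commute with direct sums.  We also show that
  the Descent Principle of Emerson and Meyer fails without finiteness
  conditions: there is a finitely presented, torsion free group with no
  dual Dirac morphism whose coarse co-assembly map is an isomorphism for
  all coefficients.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $G$ be a countable discrete group.  A dual Dirac morphism for $G$
yields an idempotent $\gamma\in\KK^G(\C,\C)$, which splits equivariant
Kasparov theory into two parts.  The part cut out by $\gamma$ is
topological: it is the theory $\RKK^G(\EG;-,-)$.  Emerson and Meyer
prove in~\cite{EM} that, under finiteness conditions on $\EG$, the
existence of this splitting can be read off from the stable Higson
corona of $G$.

The main subject of this article is the other part, cut out by
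$1-\gamma$.  For a hyperbolic group, it contributes nothing to the
$\K$-theory of reduced crossed products, by a theorem of Vincent
Lafforgue (\cite{Lafforgue}).  We show that, for torsion free hyperbolic
groups, the ring $\KK^G(\C,\C)$ is nevertheless entirely visible in the
\emph{bivariant} $\K$-theory of the reduced group $C^*$-algebra.  The
reason is again a property of the Higson corona.

For a $G$-$C^*$-algebra $A$, consider the $*$-homomorphism
\begin{equation}  \label{eq:delta}
  \delta_A\colon A\cross G\to (A\rcross G)\omax\Cred G,
  \qquad au_g\mapsto a\lambda_g\otimes\lambda_g.
\end{equation}
Its source is the full crossed product, while its target is built from
reduced ones.  Suppose that $G$ is torsion free and acts amenably on its
Higson corona.  Our main result is that $\delta_A$ has a left inverse in
$\KK$ for every $A$ (Theorem~\ref{the:main} and
Proposition~\ref{pro:retract}).  The conclusion passes to subgroups,
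finite products, and extensions with amenable kernel.  It implies that
Kasparov's full descent homomorphism factorises through the reduced one,
and that
\begin{equation}  \label{eq:descent}
  \jr\colon \KK^G(A,B)\to\KK(A\rcross G,B\rcross G)
\end{equation}
is split injective whenever $G$ acts trivially on $B$
(Theorem~\ref{the:descent}).

The closest earlier result is due to Georges Skandalis
(\cite{Skandalis}).  He shows that $\jr(\gamma)\neq1$ for lattices in
$\mathrm{Sp}(n,1)$ with $n\ge2$, and his method applies to infinite
hyperbolic groups with property~(T); see~\cite{Puschnigg}.  It combines
the image of the Kazhdan projection under $\delta_\C$ with the
Akemann--Ostrand property of the two-sided regular representation.  We
borrow from him the idea of using $\delta_\C$ together with the
behaviour of this representation at infinity.  Our argument needs no
Kazhdan projection, and it detects every element of $\KK^G(\C,\C)$.
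That $\delta_\C$ is injective as a map of $C^*$-algebras is known for
all groups (\cite[Chapter~8]{Pisier}).  Its $\KK$-theoretic counterpart
does require a hypothesis on $G$ (Remark~\ref{rem:no_diagonal}).

The proof is a localisation argument.  We compactify $G$ so that
$G\times G$ acts amenably on the boundary.  Since $1-\gamma$ vanishes on
amenable spaces, it cannot distinguish the compactification from $G$
itself.  After restriction to the diagonal subgroup, it sees only the
fixed point $1\in G$.  The contribution of this point inverts
\eqref{eq:delta} on the $(1-\gamma)$-part.

The information retained in this way can be very large.  Given a
finitely presented group $Q$, a version of the Rips construction due to
Ollivier and Wise provides a hyperbolic group $G$ for which $C^*Q$ is a
$\KK$-retract of $\Cred G\omax\Cred G$.  For suitable $Q$, the rings
$\KK^G(\C,\C)$ and $\KK(\Cred G,\Cred G)$ are uncountable, although
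$\K_*(\Cred G)$ is finitely generated.

We also settle two points that are left open at the end of
\cite[Section~4]{EM}.  The first is whether $B\mapsto\KK^G(\C,B)$
commutes with countable direct sums.  It need not, even if $G$ is
hyperbolic and $BG$ is finite (Corollary~\ref{cor:sums}).  The second is
whether the Descent Principle holds without finiteness conditions.  For
torsion free $G$, this would say that a dual Dirac morphism exists as
soon as the coarse co-assembly map
\begin{equation}  \label{eq:coassembly}
  \mu^*_{\abs{G},D}\colon
  \K_{*+1}\bigl(\bvr(\abs{G},D)\bigr)\to\KX^*(\abs{G},D)
\end{equation}
is an isomorphism for all $C^*$-algebras $D$.  We give a finitely
presented counterexample (Theorem~\ref{the:counterexample}).

These results fall short of the two largest problems nearby.  We prove
no new case of the Baum--Connes conjecture for exact groups, and we do
not decide whether the maximal assembly map of a discrete group is
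always injective.  We also do not know whether~\eqref{eq:delta} has a
left inverse for every exact group.

\section{Dual Dirac morphisms and diagonal classes}
\label{sec:diagonal}

\subsection{Notation and standard facts}
\label{sec:notation}

All groups are countable and discrete, and the objects of $\KK^G$ are
separable.  We write Kasparov products as compositions and $\otimes$ for
the minimal tensor product.  A unitary representation of $G$ is
\emph{tempered} if it extends to $\Cred G$.

The full and reduced descent functors of~\cite{Kasparov} are denoted by
$j$ and $\jr$.  They are triangulated and commute with countable direct
sums (\cite{MN}).  If $G$ acts trivially on $B$, the trivial
representation gives $\varepsilon_B\colon B\cross G\to B$, and there is
an isomorphism
\begin{equation}  \label{eq:Green_Julg}
  \KK^G(A,B)\overset{\cong}\longrightarrow\KK(A\cross G,B),
  \qquad y\mapsto\varepsilon_B\circ j(y).
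\end{equation}
We use it to identify $\KK^G(\C,\C)$ with $\KK(C^*G,\C)$.  For fixed
$D$, the functor $-\omax D$ is split exact and respects homotopy and
stabilisation, so that it extends to $\KK$.

We shall use two naturality properties repeatedly.  First, if
$x\in\KK^G(\C,\C)$, then the endomorphisms $x\otimes1_A$ commute with
all morphisms in $\KK^G$, because the exterior product is commutative.
Secondly, every morphism in $\KK^G$ is a product of equivariant
$*$-homomorphisms and inverses of such (\cite{Meyer}).  Thus a
transformation between functors on $\KK^G$ is natural once it is natural
for equivariant $*$-homomorphisms.  This applies to the maps $\delta_A$,
to the canonical maps $A\cross H\to A\cross G$ for a subgroup $H$, and
to the automorphisms given by a central element of $G$.

We recall some results of Meyer and Nest (\cite{MN}).  Let $\gen{\CI}$
be the localising subcategory of $\KK^G$ generated by the algebras
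induced from finite subgroups.  An object is \emph{weakly contractible}
if its restriction to each finite subgroup is zero, and a morphism is a
\emph{weak equivalence} if its cone is weakly contractible.  All
morphisms from objects of $\gen{\CI}$ to weakly contractible objects
vanish.  There is a weak equivalence $\Dirac\in\KK^G(\ADir,\C)$ with
$\ADir\in\gen{\CI}$, called the \emph{Dirac morphism}.  A \emph{dual
Dirac morphism} is a class $\eta\in\KK^G(\C,\ADir)$ with
$\eta\circ\Dirac=1_\ADir$.  If it exists, we get complementary
idempotents
$$
\gamma\defeq\Dirac\circ\eta,\qquad \beta\defeq1-\gamma.
$$
Groups that embed uniformly in Hilbert space, and hence all exact
groups, have a dual Dirac morphism (\cite{EM2}).

We need the theorem of Higson, Kasparov and Tu in the following form.

\begin{thm}[\cite{HK,Tu}; see {\cite[Section~8]{MN}}]
  \label{the:HKT}
  If $H$ acts amenably on a compact metrisable space $X$, then $C(X)$
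  belongs to $\gen{\CI}\subseteq\KK^H$.  If $H$ is amenable or, more
  generally, a-T-menable, then all weak equivalences in $\KK^H$ are
  invertible, the maximal assembly map for $H$ is an isomorphism, and
  $C^*H$ satisfies the Universal Coefficient Theorem.
\end{thm}

\subsection{The two idempotents}
\label{sec:idempotents}

In this subsection, we assume that $G$ has a dual Dirac morphism.

\begin{lemma}  \label{lem:beta_vanishes}
  Let $\rho\colon H\to G$ be a homomorphism and let $H$ act amenably on
  a compact metrisable space $X$.  Then $\rho^*(\beta)\otimes1_{C(X)}=0$
  in $\KK^H\bigl(C(X),C(X)\bigr)$.
\end{lemma}

\begin{proof}
  Since $\beta\circ\Dirac=0$, the morphism $\beta$ factorises through
  the cone $\mathsf N$ of $\Dirac$.  Hence
  $\rho^*(\beta)\otimes1_{C(X)}$ factorises through
  $\rho^*(\mathsf N)\otimes C(X)$.  This object is weakly contractible
  because $\rho$ sends finite subgroups to finite subgroups.  The
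  assertion follows because $C(X)\in\gen{\CI}$ by
  Theorem~\ref{the:HKT}.
\end{proof}

The next fact is well known.

\begin{lemma}  \label{lem:gamma_tempered}
  The class $\gamma$ is represented by a cycle whose underlying
  representation is tempered.
\end{lemma}

\begin{proof}
  The quotient map $\Lambda_A\colon A\cross G\to A\rcross G$ is an
  isomorphism if $A$ is induced from a finite subgroup.  Hence it is a
  $\KK$-equivalence for all $A\in\gen{\CI}$.  Therefore,
  $$
  \varepsilon_\C\circ j(\gamma)
  =\varepsilon_\C\circ j(\Dirac)\circ\Lambda_\ADir^{-1}
  \circ\jr(\eta)\circ\Lambda_\C,
  $$
  so that $\gamma$ comes from a Fredholm module over $\Cred G$.
\end{proof}

\subsection{Diagonal classes}
\label{sec:diagonal_classes}

The splitting of~\eqref{eq:delta} for all $A$ is governed by a single
$\K$-homology class.

\begin{defn}  \label{def:diagonal}
  A \emph{diagonal class} for $G$ is an element
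  $x\in\KK(\Cred G\omax\Cred G,\C)$ with
  $x\circ\delta_\C=\varepsilon_\C$.
\end{defn}

Concretely, a diagonal class is given by a cycle $(\Hils,\pi_1,\pi_2,F)$
for $\KK^{G\times G}(\C,\C)$ with two properties.  Each of the commuting
representations $\pi_1$ and $\pi_2$ of $G$ is tempered, and the
restriction of the cycle to the diagonal represents $1\in\KK^G(\C,\C)$.
The representation of $G\times G$ need not be tempered.

\begin{prop}  \label{pro:retract}
  The group $G$ has a diagonal class if and only if, for every
  $G$-$C^*$-algebra $A$, there is
  $$
  m_A\in\KK\bigl((A\rcross G)\omax\Cred G,\;A\cross G\bigr)
  \qquad\text{with}\qquad m_A\circ\delta_A=1.
  $$
\end{prop}

\begin{proof}
  Given $m_\C$, the product $\varepsilon_\C\circ m_\C$ is a diagonal
  class.  Conversely, let $(\Hils,\pi_1,\pi_2,F)$ be as above.  On the
  Hilbert module $\Hils\otimes(A\cross G)$, define
  $$
  \phi_1(a\lambda_g)\defeq\pi_1(g)\otimes au_g,
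  \qquad
  \phi_2(\lambda_g)\defeq\pi_2(g)\otimes1.
  $$
  By Fell's absorption principle, $a\lambda_g\mapsto\lambda_g\otimes
  au_g$ defines a $*$-homomorphism from $A\rcross G$ to
  $\Cred G\otimes(A\cross G)$.  Since $\pi_1$ and $\pi_2$ are tempered,
  it follows that $\phi_1$ and $\phi_2$ are representations of
  $A\rcross G$ and $\Cred G$.  They commute, so that they combine to a
  representation of the maximal tensor product.  The commutator of
  $F\otimes1$ with $\phi_1(a\lambda_g)\phi_2(\lambda_h)$ is the compact
  operator $[F,\pi_1(g)\pi_2(h)]\otimes au_g$, and the other conditions
  for a Kasparov cycle hold for the same reason.  Let $m_A$ be the class
  of this cycle.

  In the cycle for $m_A\circ\delta_A$, the element $au_g$ acts by
  $\pi_1(g)\pi_2(g)\otimes au_g$.  This is the usual cycle for
  $j(x'\otimes1_A)$, where $x'\in\KK^G(\C,\C)$ is the restriction of our
  cycle to the diagonal.  By assumption, $x'=1$.
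\end{proof}

\begin{prop}  \label{pro:permanence}
  Diagonal classes have the following properties.
  \begin{enumerate}[(1)]
  \item A group that is $\K$-amenable in the sense of~\cite{Cuntz} has a
    diagonal class.
  \item If $G$ has a diagonal class and $\rho\colon H\to G$ has amenable
    kernel, then $H$ has a diagonal class.
  \item If $G_1$ and $G_2$ have diagonal classes, so does
    $G_1\times G_2$.
  \end{enumerate}
\end{prop}

\begin{proof}
  For (1), take the exterior square of a tempered cycle that represents
  $1$.  For (2), pull back along $\rho\times\rho$; tempered
  representations pull back to tempered representations because
  $\ker\rho$ is amenable.  For (3), take the exterior product of the two
  classes.  It is represented on the tensor product of the two Hilbert
  spaces, and the outer tensor product of tempered representations of
  $G_1$ and $G_2$ is tempered.
\end{proof}

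\section{Diagonal classes from the Higson corona}
\label{sec:main}

An infinite group $G$ acts amenably on its Higson corona if and only if
it is \emph{bi-exact} in the sense of Narutaka Ozawa.  This holds if and
only if the action $(g,h)\cdot k\defeq gkh^{-1}$ of $G\times G$ is
amenable on the spectrum of $\ell^\infty(G)/C_0(G)$; see
\cite[Section~15.2]{BO} and~\cite{Engel}.  Bi-exact groups are exact.
They include the hyperbolic groups and the discrete subgroups of
connected simple Lie groups of rank one with finite centre.

\begin{thm}  \label{the:main}
  Let $G$ be an infinite group that acts amenably on its Higson corona.
  Suppose that $G$ is torsion free or, more generally, that its
  non-trivial elements of finite order have amenable centralisers.  Then
  $G$ has a diagonal class.
\end{thm}

The proof requires two lemmas.  We keep the hypotheses of the theorem
until it is proved.

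\subsection{A two-sided compactification}
\label{sec:compactification}

Let $\Gamma\defeq G\times G$ and let $\Delta\subseteq\Gamma$ be the
diagonal subgroup, which we identify with $G$.  Amenability of an action
is witnessed by countably many continuous functions.  Hence there is a
separable, unital, $\Gamma$-invariant $C^*$-subalgebra
$C(\overline G)\subseteq\ell^\infty(G)$ containing $C_0(G)$ such that
$\Gamma$ acts amenably on $\partial G\defeq\overline G\setminus G$.  The
point $1\in G$ is isolated in $\overline G$ and fixed by $\Delta$.  Thus
$$
X\defeq\overline G\setminus\{1\}
$$
is a compact metrisable $\Delta$-space.

\begin{lemma}  \label{lem:amenable}
  The subgroups $G\times1$ and $1\times G$ act amenably on
  $\overline G$, and $\Delta$ acts amenably on $X$.
\end{lemma}

\begin{proof}
  If $g\in G$ has infinite order, then its centraliser, viewed as a
  subgroup of $\Delta$, fixes all the points $g^n$.  Hence it fixes a
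  point of $\partial G$ and is amenable.  Thus all non-trivial elements
  of $G$ have amenable centralisers.

  In each of the three cases, a subgroup $H\subseteq\Gamma$ therefore
  acts on a compact space $Y=U\cup\partial G$, where $U$ is open,
  invariant and discrete and has amenable stabilisers.  The algebra
  $C_0(U)\cross H$ is Morita equivalent to a direct sum of
  $C^*$-algebras of amenable groups, so that it is nuclear.  The algebra
  $C(\partial G)\cross H$ is nuclear because $H$ acts amenably on
  $\partial G$.  Hence their extension $C(Y)\cross H$ is nuclear, and so
  is its quotient $C(Y)\rcross H$.  This implies that the action on $Y$
  is amenable (\cite[Theorem~4.4.3]{BO}).
\end{proof}

Define
$$
I\defeq C_0(G)\cross\Gamma,
\qquad
T\defeq C(\overline G)\cross\Gamma,
$$
and let $\iota\colon I\to T$ be the inclusion.  By
Lemma~\ref{lem:amenable}, the full and reduced crossed products of
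$C(\overline G)$ by either factor of $\Gamma$ agree.  Hence there is a
$*$-homomorphism
\begin{equation}  \label{eq:kappa}
  \kappa\colon\Cred G\omax\Cred G\to T,
  \qquad \lambda_g\otimes\lambda_h\mapsto u_{(g,h)}.
\end{equation}
Multiplication operators and the permutation representation of $\Gamma$
define a $*$-homomorphism $\omega\colon I\to\Comp(\ell^2G)$, which we
view as an element of $\KK(I,\C)$.  To combine $\kappa$ and $\omega$, we
need a morphism from $T$ to $I$.

\subsection{Removing the boundary}
\label{sec:localise}

Since $G$ is exact, it has a dual Dirac morphism.  Pull back
$\beta=1-\gamma$ along the first coordinate projection $\Gamma\to G$.
For a $\Gamma$-$C^*$-algebra $A$, let $b_A\in\KK^\Gamma(A,A)$ be the
exterior product of this class with $1_A$.  These idempotents commute
with all morphisms in $\KK^\Gamma$, and we often omit the subscript.
The restriction of $b_A$ to $\Delta$ is $\beta\otimes1_A$.

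\begin{lemma}  \label{lem:retraction}
  There is $r\in\KK(T,I)$ with
  $$
  r\circ\iota=j(b_{C_0(G)}),
  \qquad
  r\circ j(b_{C(\overline G)})=r.
  $$
\end{lemma}

\begin{proof}
  The restriction map $q\colon C(\overline G)\to C(\partial G)$ need not
  have an equivariant completely positive section, so we work with its
  mapping cone $C_q$.  There is an exact triangle
  $$
  \Sigma C(\partial G)\longrightarrow C_q
  \overset{e}\longrightarrow C(\overline G)
  \overset{q}\longrightarrow C(\partial G)
  $$
  in $\KK^\Gamma$.  There is also an equivariant $*$-homomorphism
  $i\colon C_0(G)\to C_q$ for which $e\circ i$ is the inclusion map.

  By Lemma~\ref{lem:beta_vanishes}, $b$ vanishes on $C(\partial G)$ and
  on its suspension.  Thus $q\circ b=b\circ q=0$, so that $b=e\circ s$
  for some $s\in\KK^\Gamma(C(\overline G),C_q)$.  Replacing $s$ by
  $s\circ b$, we may assume $s=s\circ b=b\circ s$.  Since
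  $e\circ(s\circ e-b)=0$, the endomorphism $s\circ e-b$ of $C_q$
  factorises through $\Sigma C(\partial G)$ and is therefore annihilated
  by $b$.  It is also fixed by $b$.  Hence $s\circ e=b_{C_q}$.

  Full crossed products are exact.  Thus $C_q\cross\Gamma$ is the
  mapping cone of the quotient map in the extension
  $$
  0\to I\to T\to C(\partial G)\cross\Gamma\to0.
  $$
  The quotient is nuclear, so that this extension is semi-split by the
  Choi--Effros Theorem.  Therefore,
  $j(i)\in\KK(I,C_q\cross\Gamma)$ is invertible (\cite{CS}).  Let
  $r\defeq j(i)^{-1}\circ j(s)$.  Then
  $$
  r\circ\iota=j(i)^{-1}\circ j(s\circ e\circ i)
  =j(i)^{-1}\circ j(i\circ b)=j(b),
  $$
  and $r\circ j(b)=r$ because $s\circ b=s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main}]
  Let
  $$
  x_0\defeq\omega\circ r\circ\kappa\in\KK(\Cred G\omax\Cred G,\C).
  $$
  We claim that $x_0\circ\delta_\C=\varepsilon_\C\circ j(\beta)$.

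  The map $\kappa\circ\delta_\C$ sends $u_g$ to $u_{(g,g)}$.  Its range
  commutes with the characteristic function $\chi\in C_0(G)$ of the
  point $1$.  Hence it is the sum of two orthogonal $*$-homomorphisms
  $\iota\circ\alpha$ and $\alpha'$, where
  \begin{align*}
    \alpha&\colon C^*G\to I, & u_g&\mapsto\chi u_{(g,g)},\\
    \alpha'&\colon C^*G\to T, & u_g&\mapsto(1-\chi)u_{(g,g)}.
  \end{align*}

  We treat $\alpha'$ first.  It is the composition
  $$
  \C\cross\Delta\to C(X)\cross\Delta\to C(\overline G)\cross\Delta
  \to C(\overline G)\cross\Gamma.
  $$
  The first two maps come from $\Delta$-equivariant $*$-homomorphisms,
  and the last one is natural on $\KK^\Gamma$.  Thus $j(b)\circ\alpha'$
  factorises through the endomorphism $j(\beta\otimes1_{C(X)})$ of
  $C(X)\cross\Delta$.  This endomorphism vanishes by Lemmas
  \ref{lem:beta_vanishes} and~\ref{lem:amenable}.  Hence
  $$
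  r\circ\alpha'=r\circ j(b)\circ\alpha'=0.
  $$

  The map $\alpha$ is the composition $\C\cross\Delta\to
  C_0(G)\cross\Delta\to C_0(G)\cross\Gamma$.  The same naturality
  properties give $j(b)\circ\alpha=\alpha\circ j(\beta)$.  Moreover,
  $\omega\circ\alpha$ sends every $u_g$ to the rank one projection
  $\chi$, so that its class is $\varepsilon_\C$.  Therefore,
  $$
  x_0\circ\delta_\C
  =\omega\circ r\circ\iota\circ\alpha
  =\omega\circ j(b)\circ\alpha
  =\omega\circ\alpha\circ j(\beta)
  =\varepsilon_\C\circ j(\beta),
  $$
  as claimed.

  By Lemma~\ref{lem:gamma_tempered}, the exterior square of $\gamma$
  comes from a class $x_1$ in $\KK(\Cred G\omax\Cred G,\C)$.  Its
  restriction to the diagonal is $\gamma^2=\gamma$.  Since
  $\beta+\gamma=1$, the sum $x_0+x_1$ is a diagonal class.
\end{proof}

\begin{cor}  \label{cor:products}
  Every subgroup of a finite product of torsion free hyperbolic groups
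  has a diagonal class.
\end{cor}

\begin{proof}
  Combine Theorem~\ref{the:main} and Proposition~\ref{pro:permanence}.
\end{proof}

\begin{rmk}  \label{rem:no_diagonal}
  The main result of the preprint~\cite{OpenAI} implies that some groups
  have no diagonal class; we use it nowhere else.  It provides a group
  $G_0$ with a subgroup $\Z^2=\gen{v,w}$ whose fundamental class is
  non-zero in $H_2(G_0;\Q)$ and whose Bott class $c$ vanishes in
  $\K_0(\Cred G_0)\otimes\Q$.  Amalgamating two free groups along
  $\gen{v}$ and $\gen{w}$, we embed $G_0$ in a group $G$ in which $v$
  and $w$ are commutators.  The fundamental class survives in
  $H_2(G;\Q)$ by the Mayer--Vietoris sequence.  Hence $c\neq0$ in
  $\K_0(C^*G)\otimes\Q$, by the theorem of Hanke and Schick on classes
  of degree two (\cite{HS}).  On the other hand,
  $$
  (\delta_\C)_*(c)
  =c\otimes1+1\otimes c\pm\bigl([v]\otimes[w]-[w]\otimes[v]\bigr)
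  $$
  vanishes rationally because $[v]=[w]=0$ in $\K_1(\Cred G)$.
\end{rmk}

\section{Descent}
\label{sec:descent}

\subsection{From reduced to full crossed products}
\label{sec:reduced_to_full}

\begin{thm}  \label{the:descent}
  Let $G$ be a group with a diagonal class and let $A$ and $B$ be
  $G$-$C^*$-algebras.  There is a group homomorphism
  $$
  \Theta\colon\KK(A\rcross G,B\rcross G)\to\KK(A\cross G,B\cross G)
  $$
  with $\Theta\circ\jr=j$.  If $G$ acts trivially on $B$, then the
  reduced descent homomorphism~\eqref{eq:descent} is split injective.
\end{thm}

\begin{proof}
  Let $m_B$ be as in Proposition~\ref{pro:retract} and define
  $$
  \Theta(z)\defeq m_B\circ(z\omax1_{\Cred G})\circ\delta_A.
  $$
  For $y\in\KK^G(A,B)$, the naturality of $\delta$ gives
  $$
  \Theta\bigl(\jr(y)\bigr)=m_B\circ\delta_B\circ j(y)=j(y).
  $$
  If $G$ acts trivially on $B$, then $z\mapsto\varepsilon_B\circ\Theta(z)$
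  is a left inverse for $\jr$ by~\eqref{eq:Green_Julg}.
\end{proof}

Applying this to $1-\gamma$, we recover Skandalis's inequality
$\jr(\gamma)\neq1$ for infinite, torsion free hyperbolic groups with
property~(T).

\begin{cor}  \label{cor:equivalence}
  Let $G$ be a group with a diagonal class.  If $y\in\KK^G(A,B)$ induces
  a $\KK$-equivalence of reduced crossed products, then it induces a
  $\KK$-equivalence of full crossed products.
\end{cor}

\begin{proof}
  Let $Z$ be the cone of $y$.  The hypothesis means that $\jr(1_Z)=0$.
  Hence $j(1_Z)=\Theta(0)=0$, so that $j(y)$ is invertible.
\end{proof}

The corresponding statement for isomorphisms on $\K$-theory is false.
The Dirac morphism of an infinite hyperbolic group with property~(T)
induces an isomorphism on the $\K$-theory of reduced crossed products
by~\cite{Lafforgue}, while for full crossed products its range misses
the Kazhdan projection.

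\subsection{Hyperbolic groups with large Kasparov rings}
\label{sec:Rips}

Ollivier and Wise prove that every finitely presented group $Q$ fits
into an extension
\begin{equation}  \label{eq:Rips}
  1\to N\to G\to Q\to1,
\end{equation}
where $G$ is torsion free and hyperbolic and $N$ has property~(T)
(\cite{OW}).

\begin{thm}  \label{the:universal}
  For every finitely presented group $Q$ there is a torsion free
  hyperbolic group $G$ with the following properties.
  \begin{enumerate}[(1)]
  \item The algebra $C^*Q$ is a $\KK$-retract of $\Cred G\omax\Cred G$.
  \item For every $C^*$-algebra $B$ with trivial action, both maps
    $$
    \KK^Q(\C,B)\longrightarrow\KK^G(\C,B)
    \overset{\jr}\longrightarrow\KK(\Cred G,B\otimes\Cred G)
    $$
    are split injective.
  \end{enumerate}
\end{thm}

\begin{proof}
  Let $G$ be as in~\eqref{eq:Rips} and let $p\in C^*N\subseteq C^*G$ be
  the Kazhdan projection.  In any unitary representation of $G$, it
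  projects onto the $N$-invariant vectors.  Since $N$ is normal, $p$ is
  central, and the quotient map $C^*G\to C^*Q$ restricts to an
  isomorphism on $pC^*G$.  Thus this quotient map is split by a
  $*$-homomorphism.  Together with~\eqref{eq:Green_Julg}, this splits
  the first map in~(2).  The remaining assertions follow from
  Theorem~\ref{the:main}, Proposition~\ref{pro:retract} and
  Theorem~\ref{the:descent}.
\end{proof}

\begin{cor}  \label{cor:sums}
  There is a torsion free hyperbolic group $G$ such that $\KK^G(\C,\C)$
  and $\KK(\Cred G,\Cred G)$ are uncountable, and such that neither
  $\KK^G(\C,-)$ nor $\KK(\Cred G,-)$ commutes with countable direct
  sums.
\end{cor}

Such a group has a finite classifying space, and
$\K_*(\Cred G)\cong\K_*(BG)$ is finitely generated.

\begin{proof}
  Let $F$ be the free group on two generators $a$ and $a'$.  Let $Q$ be
  the kernel of the homomorphism $F^4\to\Z$ that sends each copy of $a$
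  to $1$ and each copy of $a'$ to $0$.  This is one of the groups of
  Stallings and Bieri, and it is finitely presented
  (\cite{Stallings,Bieri}).  It is also torsion free and a-T-menable.

  A model for $BQ$ is an infinite cyclic covering of $(S^1\vee S^1)^4$.
  The product of the four circles labelled $a'$ lifts to disjoint tori
  $T_k\subseteq BQ$ for $k\in\Z$, each with a single $4$-cell.
  Collapsing the complement of these open cells gives a map
  $BQ\to\bigvee_{k\in\Z}S^4$.  In reduced $\K$-homology, it sends the
  fundamental class of $T_k$ to a generator of the $k$th summand.  Hence
  we get a surjection
  $$
  \K_0(C^*Q)\cong\K_0(BQ)\longrightarrow
  \bigoplus_{k\in\Z}\Z=\K_0\bigl(C_0(\Z)\bigr),
  $$
  where the first isomorphism comes from Theorem~\ref{the:HKT}.  By the
  Universal Coefficient Theorem, $\KK(C^*Q,\C)$ is uncountable, and this
  surjection is induced by a class $y\in\KK^Q\bigl(\C,C_0(\Z)\bigr)$.
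  The evaluation of $y$ at each point of $\Z$ is non-zero.

  Let $G$ be as in Theorem~\ref{the:universal}.  The maps in part~(2) of
  that theorem are injective and natural in $B$.  Thus $\KK^G(\C,\C)$
  and $\KK(\Cred G,\Cred G)$ are uncountable, and the images of $y$ in
  $$
  \KK^G\Bigl(\C,\bigoplus_\Z\C\Bigr)
  \qquad\text{and}\qquad
  \KK\Bigl(\Cred G,\bigoplus_\Z\Cred G\Bigr)
  $$
  have infinitely many non-zero components.  Hence they do not come from
  the direct sums of the corresponding $\KK$-groups.
\end{proof}

\section{The coarse co-assembly map without finiteness conditions}
\label{sec:counterexample}

Let $G$ be torsion free.  It is shown in \cite[Section~3.1]{EM} that the
coarse co-assembly map~\eqref{eq:coassembly} is equivalent to
\begin{equation}  \label{eq:pEG}
  p_\EG^*\colon\KK^G_*\bigl(\C,C_0(G,D)\bigr)
  \to\RKK^G_*\bigl(\EG;\C,C_0(G,D)\bigr).
\end{equation}
The target is isomorphic to $\KK^G_*\bigl(\ADir,C_0(G,D)\bigr)$ by
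\cite[Theorem~7.1]{MN}.  If $G$ has a dual Dirac morphism,
then~\eqref{eq:pEG} is an isomorphism for all $D$, and the converse
holds if $BG$ is finite dimensional (\cite[Sections 4 and~6]{EM}).  We
show that this condition on $BG$ cannot be dropped.

\begin{thm}  \label{the:counterexample}
  There is a finitely presented, torsion free group $G$ without a dual
  Dirac morphism such that
  $$
  \K_*\bigl(\bvr(\abs{G},D)\bigr)=0
  \qquad\text{and}\qquad
  \KX^*(\abs{G},D)=0
  $$
  for all separable $C^*$-algebras $D$.  In particular, all its coarse
  co-assembly maps are isomorphisms.
\end{thm}

The group is a product $M\times L$.  The factor $M$ rules out a dual
Dirac morphism, and the factor $L$ makes both sides of~\eqref{eq:pEG}
vanish.

\subsection{Groups containing expanders}
\label{sec:expanders}

Let $(X_n)$ be a sequence of finite connected graphs of degree at most
$d$ whose Laplacians have spectrum in $\{0\}\cup[c,2d]$ for some $c>0$.
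A group $G$ \emph{weakly contains} this expander if there are a finite
set $S\subseteq G$ and maps $f_n\colon X_n\to G$ such that
$f_n(x)^{-1}f_n(y)\in S$ whenever $x$ and $y$ are equal or adjacent, and
$$
\epsilon_n\defeq\max_{g\in G}\frac{\abs{f_n^{-1}(g)}}{\abs{X_n}}
\longrightarrow0.
$$
Finitely presented, torsion free groups with this property exist by the
work of Gromov, Sapir and Osajda (\cite{Gromov,Sapir,Osajda}); they may
be taken to be fundamental groups of closed aspherical manifolds.

The following lemma is the argument of Higson, Lafforgue and Skandalis
(\cite{HLS}) combined with the naturality of $\gamma$.  We claim no
originality for it.

\begin{lemma}  \label{lem:expander}
  A group that weakly contains an expander has no dual Dirac morphism.
\end{lemma}

\begin{proof}
  Let $G$ act on $B_n\defeq C_0\bigl(G,\Comp(\ell^2X_n)\bigr)$ by right
  translation.  Then $B_n\rcross G\cong\Comp(\ell^2G\otimes\ell^2X_n)$,
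  and the $g$th Fourier coefficient of an operator consists of its
  matrix entries at the pairs $(h,hg)$.  Embed $\ell^2X_n$ in
  $\ell^2(G\times X_n)$ using the map $x\mapsto(f_n(x),x)$.  Let $t_n$
  be the operator $1-\Delta_n/2d$ on this subspace, extended by zero,
  where $\Delta_n$ is the Laplacian of $X_n$.  Then
  $t_n=\sum_{s\in S}b_{n,s}\lambda_s$ with $\norm{b_{n,s}}\le1$.

  Let $B\subseteq\prod B_n$ be the $G$-$C^*$-algebra generated by
  $J\defeq\bigoplus B_n$ and the sequences $b_s\defeq(b_{n,s})_n$.  The
  map $B\rcross G\to\prod(B_n\rcross G)$ is injective because elements
  of a reduced crossed product are determined by their Fourier
  coefficients.  Hence $\sum_s b_s\lambda_s$ is self-adjoint with
  spectrum in $[0,1-c/2d]\cup\{1\}$.  Let $p$ be its spectral projection
  at $1$.  The $n$th component $p_n$ is the rank one projection onto the
  constant functions on $X_n$.  Its Fourier coefficients have norm at
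  most $\epsilon_n$.  Thus the Fourier coefficients of $p$ lie in $J$,
  so that $p$ maps to zero in $(B/J)\rcross G$.

  Suppose that $\eta$ is a dual Dirac morphism.  It induces a natural
  map
  $$
  \eta_*\colon\K_0(A\rcross G)\to
  \K_0\bigl((\ADir\otimes A)\rcross G\bigr)\cong\Ktop_0(G,A).
  $$
  The functor $\Ktop_0(G,-)$ is half exact (\cite{CE}).  Therefore,
  $\eta_*[p]$ comes from $\Ktop_0(G,J)$.  It follows that
  $\jr(\gamma)[p]=\Dirac_*\eta_*[p]$ comes from
  $\K_0(J\rcross G)=\bigoplus\K_0(B_n\rcross G)$, so that its $n$th
  component vanishes for large $n$.  But $\gamma\otimes1_{B_n}=1$
  because $B_n\in\gen{\CI}$.  Hence this component is $[p_n]\neq0$, a
  contradiction.
\end{proof}

\subsection{A vanishing result}
\label{sec:vanishing}

Let
$$
L\defeq\Z[t,t^{-1},(1+t)^{-1}]\rtimes\Z^2,
$$
where the generators of $\Z^2$ act by multiplication with $t$ and $1+t$.
Gilbert Baumslag shows in~\cite{Baumslag} that $L$ is finitely presented
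and that the normal subgroup $V\defeq\Z[t,t^{-1},(1+t)^{-1}]$ is free
Abelian of infinite rank.  The group $L$ is torsion free and amenable.

\begin{lemma}  \label{lem:vanishing}
  Let $M$ be any group and let $G\defeq M\times L$.  Let $A$ be a
  $G$-$C^*$-algebra on which $L$ acts trivially and let $D$ be a
  $C^*$-algebra.  Then
  $$
  \KK^G_*\bigl(A,C_0(G,D)\bigr)=0.
  $$
\end{lemma}

\begin{proof}
  Write $B\defeq C_0(G,D)$.  Choose a basis $v_1,v_2,\dots$ of $V$ and
  let $V_n$ be the span of $v_1,\dots,v_n$.  Let $H\defeq M\times V$ and
  $H_n\defeq M\times V_n$.  We first show that $\KK^H_*(A,B)=0$.

  An equivariant map $f\colon Y\to Y'$ of countable $V$-sets defines a
  class $f_!$ in $\KK^V\bigl(C_0(Y),C_0(Y')\bigr)$.  It is given by the
  field of Hilbert spaces $\ell^2(f^{-1}(y'))$ with the zero operator,
  and this construction is functorial.  The projections
  $V/V_n\to V/V_{n+1}$ thus turn the algebras $Z_n\defeq C_0(V/V_n)$
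  into an inductive system in $\KK^V$.  The maps to a point induce a
  morphism
  $$
  \hocolim Z_n\longrightarrow\C.
  $$
  If we forget the group action, its source belongs to the bootstrap
  class and has $\K_1=0$.  On $\K_0$ we obtain the augmentation
  $\varinjlim\Z[V/V_n]\to\Z$, which is an isomorphism.  Since $V$ is
  torsion free, our morphism is a weak equivalence.  By
  Theorem~\ref{the:HKT}, it is invertible in $\KK^V$.  Consequently,
  \begin{equation}  \label{eq:hocolim}
    A\cong\hocolim(A\otimes Z_n)\qquad\text{in $\KK^H$.}
  \end{equation}

  We claim that the transition maps
  \begin{equation}  \label{eq:transition}
    \KK^H_*(A\otimes Z_{n+1},B)\to\KK^H_*(A\otimes Z_n,B)
  \end{equation}
  vanish.  The element $v_{n+1}$ is central in $H$.  Let $\sigma$ be the
  automorphism by which it acts on $B$.  Since it acts trivially on
  $A\otimes Z_{n+1}$, naturality shows that $1-\sigma_*$ annihilates the
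  source of~\eqref{eq:transition}.  Hence it suffices to show that
  $1-\sigma_*$ is injective on the target.

  Induction from an open subgroup is left adjoint to restriction
  (\cite[Section~3]{MN}).  Thus the target is isomorphic to
  $\KK^{H_n}_*(A,B)$, naturally in $B$.  The group
  $H_{n+1}=H_n\times\gen{v_{n+1}}$ acts freely on $G$.  Therefore,
  $B\cong B'\otimes C_0(\Z)$, where $H_n$ acts only on $B'$ and $\sigma$
  is the shift on the second factor.  On
  $\K_0\bigl(C_0(\Z)\bigr)=\bigoplus_\Z\Z$, the difference of the
  identity and the shift is injective with cokernel $\Z$.  Hence it has
  a left inverse in
  $\KK\bigl(C_0(\Z),C_0(\Z)\bigr)\cong\mathrm{End}(\bigoplus_\Z\Z)$.  It
  follows that $1-\sigma$ has a left inverse in $\KK^{H_n}(B,B)$, which
  proves the claim.

  The Milnor $\varprojlim^1$-sequence for~\eqref{eq:hocolim} now gives
  $\KK^H_*(A,B)=0$.  Equivalently,
  $\KK^G_*\bigl(A\otimes C_0(G/H),B\bigr)=0$.  We have $G/H\cong\Z^2$.
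  In $\KK^{\Z^2}$, the object $\C$ is isomorphic to $C_0(\R^2)$ with the
  translation action.  The usual cell decomposition of $\R^2$ shows that
  the latter belongs to the triangulated subcategory generated by
  $C_0(\Z^2)$.  Hence $A$ belongs to the triangulated subcategory of
  $\KK^G$ generated by $A\otimes C_0(G/H)$, and $\KK^G_*(A,B)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:counterexample}]
  Let $M$ be a finitely presented, torsion free group that weakly
  contains an expander, and let $G\defeq M\times L$.  Then $G$ has the
  same three properties.  By Lemma~\ref{lem:expander}, it has no dual
  Dirac morphism.

  The source of~\eqref{eq:pEG} vanishes by Lemma~\ref{lem:vanishing}
  with $A=\C$.  Let $\ADir_M$ and $\ADir_L$ be the sources of the Dirac
  morphisms for $M$ and $L$.  The exterior product of these two
  morphisms is a Dirac morphism for $G$.  Since $L$ is amenable,
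  $\ADir_L\cong\C$, so that we may take $\ADir=\ADir_M$ with the trivial
  action of $L$.  Thus the target of~\eqref{eq:pEG} vanishes by
  Lemma~\ref{lem:vanishing} with $A=\ADir_M$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Baumslag}
G.~Baumslag, \emph{A finitely presented metabelian group with a free
abelian derived group of infinite rank}, Proc. Amer. Math. Soc.
\textbf{35} (1972), 61--62.

\bibitem{Bieri}
R.~Bieri, \emph{Homological dimension of discrete groups}, Queen Mary
College Mathematics Notes, London, 1976.

\bibitem{BO}
N.~P. Brown and N.~Ozawa, \emph{$C^*$-algebras and finite-dimensional
approximations}, Graduate Studies in Mathematics, vol.~88, Amer. Math.
Soc., 2008.

\bibitem{CE}
J.~Chabert and S.~Echterhoff, \emph{Permanence properties of the
Baum--Connes conjecture}, Doc. Math. \textbf{6} (2001), 127--183.

\bibitem{Cuntz}
J.~Cuntz, \emph{$K$-theoretic amenability for discrete groups}, J. Reine
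Angew. Math. \textbf{344} (1983), 180--195.

\bibitem{CS}
J.~Cuntz and G.~Skandalis, \emph{Mapping cones and exact sequences in
$KK$-theory}, J. Operator Theory \textbf{15} (1986), 163--180.

\bibitem{EM}
H.~Emerson and R.~Meyer, \emph{A descent principle for the Dirac dual
Dirac method} (2004), arXiv:math/0405388.

\bibitem{EM2}
H.~Emerson and R.~Meyer, \emph{Dualizing the coarse assembly map},
J. Inst. Math. Jussieu \textbf{5} (2006), 161--186.

\bibitem{Engel}
A.~Engel, \emph{Groups acting amenably on their Higson corona} (2024),
arXiv:2408.02997.

\bibitem{Gromov}
M.~Gromov, \emph{Random walk in random groups}, Geom. Funct. Anal.
\textbf{13} (2003), 73--146.

\bibitem{HS}
B.~Hanke and T.~Schick, \emph{The strong Novikov conjecture for low
degree cohomology}, Geom. Dedicata \textbf{135} (2008), 119--127.

\bibitem{HK}
N.~Higson and G.~Kasparov, \emph{$E$-theory and $KK$-theory for groups
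which act properly and isometrically on Hilbert space}, Invent. Math.
\textbf{144} (2001), 23--74.

\bibitem{HLS}
N.~Higson, V.~Lafforgue, and G.~Skandalis, \emph{Counterexamples to the
Baum--Connes conjecture}, Geom. Funct. Anal. \textbf{12} (2002),
330--354.

\bibitem{Kasparov}
G.~Kasparov, \emph{Equivariant $KK$-theory and the Novikov conjecture},
Invent. Math. \textbf{91} (1988), 147--201.

\bibitem{Lafforgue}
V.~Lafforgue, \emph{La conjecture de Baum--Connes \`a coefficients pour
les groupes hyperboliques}, J. Noncommut. Geom. \textbf{6} (2012),
1--197.

\bibitem{Meyer}
R.~Meyer, \emph{Equivariant Kasparov theory and generalized
homomorphisms}, $K$-Theory \textbf{21} (2000), 201--228.

\bibitem{MN}
R.~Meyer and R.~Nest, \emph{The Baum--Connes conjecture via localisation
of categories}, Topology \textbf{45} (2006), 209--259.

\bibitem{OW}
Y.~Ollivier and D.~T. Wise, \emph{Kazhdan groups with infinite outer
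automorphism group}, Trans. Amer. Math. Soc. \textbf{359} (2007),
1959--1976.

\bibitem{OpenAI}
OpenAI, \emph{A torsion-free counterexample to reduced Baum--Connes
injectivity} (2026), preprint, github.com/openai/math.

\bibitem{Osajda}
D.~Osajda, \emph{Small cancellation labellings of some infinite graphs
and applications}, Acta Math. \textbf{225} (2020), 159--191.

\bibitem{Pisier}
G.~Pisier, \emph{Introduction to operator space theory}, London Math.
Soc. Lecture Note Series, vol.~294, Cambridge University Press, 2003.

\bibitem{Puschnigg}
M.~Puschnigg, \emph{The Chern--Connes character is not rationally
injective} (2011), arXiv:1102.5262.

\bibitem{Sapir}
M.~Sapir, \emph{A Higman embedding preserving asphericity}, J. Amer.
Math. Soc. \textbf{27} (2014), 1--42.

\bibitem{Skandalis}
G.~Skandalis, \emph{Une notion de nucl\'earit\'e en $K$-th\'eorie
(d'apr\`es J.~Cuntz)}, $K$-Theory \textbf{1} (1988), 549--573.

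\bibitem{Stallings}
J.~Stallings, \emph{A finitely presented group whose 3-dimensional
integral homology is not finitely generated}, Amer. J. Math. \textbf{85}
(1963), 541--543.

\bibitem{Tu}
J.-L. Tu, \emph{La conjecture de Baum--Connes pour les feuilletages
moyennables}, $K$-Theory \textbf{17} (1999), 215--264.

\end{thebibliography}

\end{document}
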